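\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\gu}{\mathfrak u}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\le\leqslant
\let\ge\geqslant

\title[A short proof of the divisor asymptotics]
{A short proof of the divisor asymptotics for the good Boussinesq equation}
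\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-point Dirichlet problem for the Lax operator of the
periodic good Boussinesq equation. Badanin and Korotyaev found the
asymptotics of its eigenvalues and norming constants, with remainders
quadratic in the small coefficients. We give a short self-contained proof of
both results. A contraction on the circle solves the Riccati equation,
McKean's transformation leads to a Hill equation, and the two asymptotics are
the real and imaginary parts of one Pr\"ufer identity. The coefficients only
have to be small compared with the index of the eigenvalue.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The good Boussinesq equation on the circle $\T=\R/\Z$,
\[
p_{tt}=-\tfrac13\big(p_{xxxx}+4(p^2)_{xx}\big),\qquad p_t=q_x,
\]
has the Lax operator $\pa^3+p\pa+\pa p+q$, where $\pa=d/dx$. McKean
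\cite{McK81} described its solutions by a divisor on a three-sheeted Riemann
surface. The points of the divisor lie over the eigenvalues of the operator
\begin{equation}\label{L}
\cL y=(y''+py)'+py'+qy,\qquad y(0)=y(1)=y(2)=0,
\end{equation}
in $L^2(0,2)$. Throughout the paper the coefficients $\gu=(p,q)$ are real and
\begin{equation}\label{class}
p\in H^1(\T),\qquad q\in L^2(\T),\qquad \int_0^1p\,dx=\int_0^1q\,dx=0.
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(0,1)$ and put
$\|\gu\|_1^2=\|p'\|^2+\|q\|^2$.

High energy asymptotics of the eigenvalues of $\cL$ were found by Badanin and
Korotyaev \cite{BK21}. In \cite{BK24} they obtained, for small $\gu$, the
linear terms of the eigenvalues and of the norming constants with the
remainder $O(\|\gu\|_1^2/|n|)$, uniformly in the index $n$. Their local
solution of the inverse problem \cite{BK24xx} relies on estimates of this
form. The proof in \cite{BK24} conjugates a $3\times3$ system twice,
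constructs Birkhoff solutions (see \cite{N67}), and expands the
characteristic determinant. For the norming constants it also expands a
Floquet multiplier and the fundamental solutions of both the direct and the
transposed equation. Recently Bondarenko \cite{B26} treated the three-point
problem with $iq$ in place of $q$ and with less regular coefficients. She also
uses Birkhoff solutions, and obtains eigenvalue asymptotics with $\ell^2$-type
remainders.

Our aim is a simpler proof of the two theorems of \cite{BK24}. We divide out
the exponentially growing solution before making any expansion, so that only
scalar equations have to be estimated. The division is McKean's transformation
\cite{McK81} to a Hill equation with an energy-dependent potential $V$. It was
studied further in \cite{BK21x} and \cite{BK24x}. The Riccati equation, the
formula for $V$, and the correspondence between the three-point data and the
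Dirichlet data of $V$ all appear in \cite{BK24x}, and we claim no novelty for
them. In that paper the existence of a zero-free Floquet solution and the
localization of the three-point spectrum are taken from companion papers.
Here these facts are proved along with the asymptotics, in three steps.

1. We solve the Riccati equation by a contraction in $H^1(\T)$. This gives $V$
up to a quadratic error.

2. One row operation factors the characteristic determinant, and Rouch\'e's
theorem counts the eigenvalues.

3. One integration by parts in the classical Pr\"ufer equation \cite{P26}
gives both asymptotics. The multiplier cancels exactly from the norming
constant and need not be expanded.

No result of the papers cited above is used in the proofs.

\subsection{Eigenvalues}
Since $p\in H^1(\T)$, the eigenvalue equation for \eqref{L} reads
\begin{equation}\label{eq}
y'''+2py'+(p'+q)y=\lambda y .
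\end{equation}
Let $\vp_1,\vp_2,\vp_3$ be its solutions for which the vectors
$(y,y',y''+py)|_{x=0}$ form the standard basis of $\C^3$. The eigenvalues of
$\cL$ are the zeros of the entire function
\[
\Delta(\lambda)=\vp_2(1,\lambda)\vp_3(2,\lambda)
-\vp_3(1,\lambda)\vp_2(2,\lambda).
\]
As in \cite{BK24}, the multiplicity of an eigenvalue is the order of the zero.
For $n\in\Z_0=\Z\setminus\{0\}$ put $z_n^o=2\pi n/\sqrt3$ and
$\mu_n^o=(z_n^o)^3$. These $\mu_n^o$ are the eigenvalues for $\gu=0$. They lie
in the domains
\[
\cD_n=\{z^3:|z-z_n^o|<1\},\qquad \cD_{-n}=-\cD_n,\qquad n\in\N.
\]
We use the Fourier coefficients
\[
\wh f_n=\int_0^1f(x)e^{-2\pi inx}dx,\quad
\wh f_{cn}=\int_0^1f(x)\cos2\pi nx\,dx,\quad
\wh f_{sn}=\int_0^1f(x)\sin2\pi nx\,dx,
\]
and the real numbers
\begin{equation}\label{ab}
\ga_n=\frac{\wh{(p')}_{sn}}{\sqrt3}+\wh q_{cn},\quad
\gb_n=\frac{\wh{(p')}_{cn}}{\sqrt3}-\wh q_{sn},\qquad\text{so that}\quad
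\ga_n+i\gb_n=\wh q_n-z_n^o\,\wh p_n .
\end{equation}
Everywhere $\ve\in(0,1)$ is a sufficiently small absolute constant. The
positive constants $c,C$ and those implied by $O(\cdot)$ are also absolute.

\begin{theorem}\label{T1}
Let $n\in\Z_0$ and $\|\gu\|_1\le\ve|n|$. Then $\cL$ has exactly one eigenvalue
$\mu_n$ in $\cD_n$. It is simple and real, and
\begin{equation}\label{asmu}
\Big|\mu_n-\mu_n^o+\ga_n-\frac{\gb_n}{\sqrt3}\Big|
\le\frac{C\|\gu\|_1^2}{|n|}.
\end{equation}
\end{theorem}

\subsection{Norming constants}
The norming constants are defined through the transposed problem
\begin{equation}\label{teq}
-y'''-2py'+(q-p')y=\lambda y,\qquad y(0)=y(1)=y(2)=0.
\end{equation}
Its characteristic function $\wt\Delta$ is formed in the same way as $\Delta$.
Let $n\in\N$ and $\|\gu\|_1\le\ve n$. By Lemma~\ref{Lcount}, this problem has
exactly one eigenvalue $\wt\mu_n$ in $\cD_n$, and it is simple and real. Let
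$\wt y_n$ be the eigenfunction with $\wt y_n'(0)=1$.

The \emph{multipliers} are the eigenvalues of the shift $y\mapsto y(\cdot+1)$
on the space of solutions of the equation \eqref{eq}. If $\lambda=z^3$,
$z\ge1$ and $\|\gu\|_1\le\ve z$, then exactly one multiplier lies outside the
unit disc, see Lemma~\ref{Lmult}. It is simple, positive and close to $e^z$,
and it is the multiplier denoted by $\tau_3(\lambda)$ in \cite{BK24}.
Following that paper, we set
\begin{equation}\label{defh}
h_{sn}=8(\pi n)^2\log\big|\wt y_n'(1)\,\tau_3^{-1/2}(\wt\mu_n)\big|.
\end{equation}

\begin{theorem}\label{T2}
Let $n\in\N$ and $\|\gu\|_1\le\ve n$. Then
\begin{equation}\label{ash}
\big|h_{sn}-\ga_n+\sqrt3\,\gb_n\big|\le\frac{C\|\gu\|_1^2}{|n|}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.}
1) If $\|\gu\|_1<\ve$, then the hypotheses hold for every $n$, and we obtain
Theorems~1.1 and~1.2 of \cite{BK24}. For an arbitrary $\gu$ satisfying
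\eqref{class}, the same estimates hold as soon as $|n|\ge\|\gu\|_1/\ve$.

\noindent 2) Norming constants with negative indices are treated in
Corollary~\ref{Cneg}.

\section{Estimates of the Floquet solution}

\subsection{The Riccati equation}
In this section $\lambda=z^3$, where
\[
z\in\Pi=\{z\in\C:\Re z\ge1,\ |\Im z|\le1,\ \|\gu\|_1\le\ve|z|\},
\qquad\text{and}\qquad \delta=\frac{\|\gu\|_1}{|z|}\le\ve .
\]
A function is called analytic on $\Pi$ if it is continuous on $\Pi$ and
analytic in the interior. We write $\|f\|_{H^1}=\|f\|+\|f'\|$, so that
$\sup|f|\le\|f\|_{H^1}$. Since $p$ has mean zero,
\begin{equation}\label{pq}
\|p\|_{H^1}+\|q\|\le C|z|\delta .
\end{equation}

The function $\eta(x)=\exp\int_0^xw\,dt$ solves \eqref{eq} if and only if
\begin{equation}\label{ric}
w''+3ww'+w^3+2pw+p'+q=z^3 .
\end{equation}
We look for a periodic solution $w=z+\xi$. Then \eqref{ric} becomes
\begin{equation}\label{ricxi}
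(\pa^2+3z\pa+3z^2)\xi=-g-N(\xi),
\end{equation}
where
\[
g=2zp+p'+q,\qquad N(\xi)=3\xi\xi'+3z\xi^2+\xi^3+2p\xi .
\]
The operator on the left of \eqref{ricxi} multiplies $e^{i\nu x}$,
$\nu\in2\pi\Z$, by
\[
P(\nu)=3z^2+3iz\nu-\nu^2
=\big(i\nu+\sqrt3e^{i\pi/6}z\big)\big(i\nu+\sqrt3e^{-i\pi/6}z\big).
\]
On $\Pi$ we have $|\arg(e^{\pm i\pi/6}z)|\le5\pi/12<\pi/2$, and therefore
$|P(\nu)|\ge c(|z|+|\nu|)^2$. Hence this operator has an inverse
$R:L^2(\T)\to H^2(\T)$. The inverse is analytic in $z$, commutes with $\pa$,
and by Parseval's identity
\begin{equation}\label{R}
\|\pa^jRf\|\le C|z|^{j-2}\|f\|,\qquad j=0,1,2.
\end{equation}

\begin{lemma}\label{Lric}
Equation \eqref{ricxi} has a solution $\xi\in H^2(\T)$ which is analytic in
$z\in\Pi$, is real for real $z$, and satisfies
\begin{equation}\label{estxi}
\|\xi\|_{H^1}\le C\delta,\qquad \|\xi''\|\le C|z|\delta,\qquad
\|N(\xi)\|\le C|z|\delta^2 .
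\end{equation}
\end{lemma}

\begin{proof}
We solve $\xi=-Rg-RN(\xi)$. Use \eqref{pq} and \eqref{R}, and in the term
$2zp$ of $g$ let one derivative fall on $p$. This gives
\[
\|Rg\|_{H^1}\le C_0\delta,\qquad \|(Rg)''\|\le C|z|\delta
\]
with an absolute constant $C_0$. Let $B$ be the ball
$\|\xi\|_{H^1}\le2C_0\delta$ in $H^1(\T)$. We have $N(0)=0$. Estimating the
undifferentiated factors in the supremum norm, we get
\[
\|N(\xi)-N(\zeta)\|\le C|z|\delta\,\|\xi-\zeta\|_{H^1},\qquad \xi,\zeta\in B.
\]
By \eqref{R}, $\|Rf\|_{H^1}\le C\|f\|/|z|$. Thus the map
$\xi\mapsto-Rg-RN(\xi)$ has Lipschitz constant $C\delta\le\frac12$ on $B$ and
sends $B$ into itself. Its fixed point satisfies the first and third estimates
in \eqref{estxi}, and the second then follows from \eqref{R} with $j=2$.

The iterates starting from $0$ are analytic in $z$, are real for real $z$, and
converge in $H^1$ uniformly on $\Pi$. So $\xi$ is real for real $z$ and
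analytic with values in $H^1$. By the equation $\xi=-Rg-RN(\xi)$, it is also
analytic with values in $H^2$.
\end{proof}

From now on $w=z+\xi$ is this solution. Put
\begin{equation}\label{rho}
\rho(x)=\exp\Big(\frac12\int_0^xw\,dt\Big),\qquad
s=\rho(1)=e^{z/2+O(\delta)} .
\end{equation}
Then $\rho(x+1)=s\rho(x)$, and $\eta=\rho^2$ is a Floquet solution of
\eqref{eq} with the multiplier $s^2$.

\subsection{McKean's transformation}
Consider the Hill equation
\begin{equation}\label{hill}
-f''+Vf=k^2f,\qquad k=\frac{\sqrt3}2z,\qquad
V=-2p-\frac32(\xi'+z\xi)-\frac34\xi^2 .
\end{equation}
By Lemma~\ref{Lric}, the potential $V\in H^1(\T)$ is analytic in $z\in\Pi$ and
real for real $z$. Part i) of the next lemma is McKean's reduction.

\begin{lemma}\label{LV}
i) If $f$ solves \eqref{hill}, then $\rho f$ solves the differential equation
in \eqref{teq}.

ii) The potential satisfies
\begin{equation}\label{estV}
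\|V\|_{H^1}\le C|z|\delta,\qquad \wh V_0=O(\delta^2).
\end{equation}

iii) If $z=z_n^o\in\Pi$, then
\begin{equation}\label{Vn}
2z\wh V_n=\Big(1-\frac i{\sqrt3}\Big)(\ga_n+i\gb_n)+O(n\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
i) Expanding the product and using \eqref{ric}, we find
\[
(\pa+w)(\pa^2-w\pa+w'+w^2+2p)=\pa^3+2p\pa+p'-q+z^3 .
\]
Since $\rho'=w\rho/2$, the second factor on the left sends $\rho f$ to
\[
\rho\Big(f''+\big(\tfrac32w'+\tfrac34w^2+2p\big)f\Big)
=\rho\big(f''+(k^2-V)f\big)=0 .
\]

ii) The first estimate follows from \eqref{pq} and \eqref{estxi}. Substituting
$\xi=-Rg-RN(\xi)$ into the linear part of $V$, we get $V=V_1+V_2$, where
\[
V_1=-2p+\tfrac32(\pa+z)Rg,\qquad
V_2=\tfrac32(\pa+z)RN(\xi)-\tfrac34\xi^2 .
\]
By \eqref{R} and \eqref{estxi}, $\|V_2\|\le C\delta^2$. The function $V_1$ has
mean zero, because $p$ and $g$ do. Hence $\wh V_0=O(\delta^2)$.

iii) Now $2\pi n=\sqrt3z$, so that $P(2\pi n)=3\sqrt3\,iz^2$ and
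$\wh g_n=(2+i\sqrt3)z\wh p_n+\wh q_n$. Therefore
\[
2z\wh{(V_1)}_n=-4z\wh p_n+\Big(1-\frac i{\sqrt3}\Big)\wh g_n
=\Big(1-\frac i{\sqrt3}\Big)(\wh q_n-z\wh p_n),
\]
where we used $4=(1-i/\sqrt3)(3+i\sqrt3)$. Together with \eqref{ab} and
$\|V_2\|\le C\delta^2$, this proves \eqref{Vn}.
\end{proof}

Let $\vt,\vp$ be the solutions of \eqref{hill} with $\vt(0)=\vp'(0)=1$ and
$\vt'(0)=\vp(0)=0$, and let $F=\vt(1)+\vp'(1)$ be the trace of the monodromy
matrix. All of them are analytic in $z$. The function $\vp$ satisfies
\[
\vp(x)=\frac{\sin kx}k+\int_0^x\frac{\sin k(x-t)}k\,V(t)\vp(t)\,dt,
\]
and $\vt$ satisfies the same equation with the free term $\cos kx$. Since
$|\Im k|<1$ and $\|V\|/|k|\le C\delta$, Gronwall's inequality gives
\begin{equation}\label{rough}
k\vp(1)=\sin k+O(\delta),\qquad F=2\cos k+O(\delta).
\end{equation}
The monodromy matrix has determinant $1$. So, by the Cayley--Hamilton theorem,
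every solution of \eqref{hill} obeys
\begin{equation}\label{CH}
f(2)-Ff(1)+f(0)=0 .
\end{equation}

\section{Three-point eigenvalues}

\subsection{The characteristic function}
The Wronskian $W$ of three solutions $y_1,y_2,y_3$ of \eqref{eq} does not
depend on $x$. Expressing the $y_j$ through $\vp_1,\vp_2,\vp_3$, we see that
\begin{equation}\label{W}
\det\begin{pmatrix}y_1(0)&y_2(0)&y_3(0)\\ y_1(1)&y_2(1)&y_3(1)\\
y_1(2)&y_2(2)&y_3(2)\end{pmatrix}=W\Delta(\lambda).
\end{equation}
The same holds for the transposed equation, with $\wt\Delta$ in place of
$\Delta$.

Put $\gu^-(x)=\gu(-x)$ and $\gu_*=(p,-q)$. Both have the same norm as $\gu$.
For any integer $m$, the reflection $x\mapsto m-x$ interchanges the solutions
of \eqref{eq} for $\gu$ with the solutions of the transposed equation for
$\gu^-$. For $m=2$ it changes the signs of both $W$ and the determinant in
\eqref{W}. Also, \eqref{eq} for $(\lambda,\gu)$ is the transposed equation for
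$(-\lambda,\gu_*)$. Hence
\begin{equation}\label{sym}
\Delta(\lambda,\gu)=\wt\Delta(\lambda,\gu^-)=\wt\Delta(-\lambda,\gu_*).
\end{equation}
From \eqref{ab} we get
\begin{equation}\label{symab}
(\ga_n,\gb_n)(\gu^-)=(\ga_n,-\gb_n)(\gu),\qquad
(\ga_n,\gb_n)(\gu_*)=(-\ga_{-n},\gb_{-n})(\gu).
\end{equation}
It is therefore enough to study the transposed problem in $\cD_n$, $n\in\N$.

\subsection{Counting the eigenvalues}
Fix $n\in\N$ and let $\|\gu\|_1\le\ve n$. On the disc
$K=\{z:|z-z_n^o|\le1\}$ we have $2n\le\Re z\le|z|\le5n$. Thus $K\subset\Pi$,
and in the estimates of Section~2 we may take $\delta=\|\gu\|_1/n$ on $K$. We
do so for the rest of this section.

\begin{lemma}\label{Lcount}
The function $\wt\Delta$ has exactly one zero $\wt\mu_n$ in $\cD_n$, and this
zero is simple and real. At the point $z_n=\wt\mu_n^{1/3}\in K$ we have
$\vp(1)=0$ and $\wt y_n=\rho\vp$.
\end{lemma}

\begin{proof}
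For $z\in K$ the transposed equation has the solutions
\[
y_1=\rho\vt,\qquad y_2=\rho\vp,\qquad y_3(x)=\eta(-x,\gu^-).
\]
Their Wronskian $W$ is analytic in $z$ by Lemma~\ref{Lric}. By \eqref{rho},
$y_3(0)=1$ and $y_3(x+1)=\sigma y_3(x)$ with $\sigma=e^{-z+O(\delta)}$. In the
determinant \eqref{W}, add to the last row $-sF$ times the second row and
$s^2$ times the first. By \eqref{CH}, we obtain
\begin{equation}\label{fact}
W\wt\Delta(z^3)=\det\begin{pmatrix}1&0&1\\ s\vt(1)&s\vp(1)&\sigma\\
0&0&\sigma^2-sF\sigma+s^2\end{pmatrix}=s^3(1-Ft+t^2)\,\vp(1),
\end{equation}
where $t=\sigma/s=e^{-3z/2+O(\delta)}$. On $K$ we have $|t|<1/10$, and $|F|<4$
by \eqref{rough}. Hence $1-Ft+t^2\ne0$.

The disc $K$ corresponds to $|k-\pi n|\le\sqrt3/2$, and $|\sin k|\ge c$ on its
boundary. By \eqref{rough} and Rouch\'e's theorem, $\vp(1)$ has exactly one
zero $z_n$ inside $K$, and this zero is simple. It is real, because $\vp(1)$
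is real for real $z$. By \eqref{fact}, $\wt\Delta(z^3)$ has no zeros inside
$K$ other than $z_n$, and at $z_n$ it vanishes to order at most one.

It does vanish there. Indeed, at $z=z_n$ the identity \eqref{CH} gives
$\vp(2)=0$, so $\rho\vp$ is an eigenfunction of \eqref{teq}. Its derivative at
$0$ equals $1$. The eigenspace is one-dimensional, since otherwise all entries
of the $2\times2$ determinant $\wt\Delta$ would vanish and the zero would be
multiple. Finally, $z\mapsto z^3$ maps the interior of $K$ conformally onto
$\cD_n$.
\end{proof}

\subsection{Eigenvalue asymptotics}
The next lemma contains both asymptotics.

\begin{lemma}\label{Lmain}
Let $\ell_n=\log|\vp'(1)|$, taken at $z=z_n$. Then
\begin{equation}\label{main}
\mu_n^o-\wt\mu_n-\frac i{\sqrt3}\,8(\pi n)^2\ell_n
=\Big(1-\frac i{\sqrt3}\Big)(\ga_n+i\gb_n)+O\Big(\frac{\|\gu\|_1^2}n\Big).
\end{equation}
\end{lemma}

\begin{proof}
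Let $z=z_n$, so that $k$, $V$ and $\vp$ are real. Write
$\vp'+ik\vp=re^{i\alpha}$ with continuous $r>0$ and $\alpha$, where $r(0)=1$
and $\alpha(0)=0$. We have $(re^{i\alpha})'=ikre^{i\alpha}+V\vp$ and
$k\vp=r\sin\alpha$. Therefore
\begin{equation}\label{pr}
(\log r)'+i(\alpha'-k)=\frac{iV}{2k}\big(e^{-2i\alpha}-1\big).
\end{equation}
By \eqref{estV}, the right side is $O(\delta)$ uniformly in $x$. Since
$\vp(1)=0$, we have $\log r(1)=\ell_n$ and $\alpha(1)\in\pi\Z$. As
$\alpha(1)=k+O(\delta)$ and $|k-\pi n|<1$, it follows that $\alpha(1)=\pi n$.
Consequently,
\begin{equation}\label{first}
z-z_n^o=O(\delta),\qquad \ell_n=O(\delta).
\end{equation}

The function $\beta(x)=\alpha(x)-\pi nx$ vanishes at $0$ and $1$, and
$|\beta|+|\beta'|\le C\delta$ on $[0,1]$. So $G=V(e^{-2i\beta}-1)$ vanishes at
$0$ and $1$, and $\|G'\|\le Cn\delta^2$ by \eqref{estV}. Integration by parts
gives $\wh G_n=O(\delta^2)$. Now multiply \eqref{pr} by $-2ik$ and integrate
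over $[0,1]$. Using $\wh V_0=O(\delta^2)$, we obtain
\begin{equation}\label{int}
2k(\pi n-k)-2ik\ell_n=\wh V_n+\wh G_n-\wh V_0=\wh V_n+O(\delta^2).
\end{equation}

The coefficient $\wh V_n$ is analytic in $z\in K$, and
$|\wh V_n|\le\|V'\|/(2\pi n)\le C\delta$ there. By the Schwarz lemma and
\eqref{first},
\[
\wh V_n(z)=\wh V_n(z_n^o)+O(\delta^2).
\]
Multiply \eqref{int} by $2z_n^o$. By \eqref{Vn}, the right side becomes the
right side of \eqref{main}, since $n\delta^2=\|\gu\|_1^2/n$. On the left we
have, by \eqref{first},
\begin{align*}
4z_n^ok(\pi n-k)&=3z_n^oz(z_n^o-z)=(z_n^o)^3-z^3-(z_n^o-z)^3
=\mu_n^o-\wt\mu_n+O(\delta^3),\\
4z_n^ok\ell_n&=2\sqrt3\,(z_n^o)^2\ell_n+O(n\delta^2)
=\frac{8(\pi n)^2}{\sqrt3}\,\ell_n+O(n\delta^2).
\end{align*}
This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $n\in\N$. The real part of \eqref{main} is
\begin{equation}\label{astmu}
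\wt\mu_n=\mu_n^o-\ga_n-\frac{\gb_n}{\sqrt3}+O\Big(\frac{\|\gu\|_1^2}n\Big).
\end{equation}
By \eqref{sym} and Lemma~\ref{Lcount}, each of the domains $\cD_n$ and
$\cD_{-n}$ contains exactly one eigenvalue of $\cL$. These eigenvalues are
simple and real, and they are given by
\[
\mu_n(\gu)=\wt\mu_n(\gu^-),\qquad \mu_{-n}(\gu)=-\wt\mu_n(\gu_*).
\]
Applying \eqref{astmu} to $\gu^-$ and to $\gu_*$, and using \eqref{symab}, we
obtain \eqref{asmu} for the indices $n$ and $-n$.
\end{proof}

\section{Norming constants}

\subsection{The multiplier $\tau_3$}
We check that the multiplier constructed in Section~2 is the one that enters
\eqref{defh}.

\begin{lemma}\label{Lmult}
Let $z\in\Pi$ be real. Then $s^2>1$, and the other two multipliers of
\eqref{eq} lie in the open unit disc. Thus $\tau_3(z^3)=s^2$.
\end{lemma}

\begin{proof}
By \eqref{rho}, $s^2=e^{z+O(\delta)}>1$ is a multiplier. Apply
Lemma~\ref{LV}~i) to $\gu^-$ and reflect $x\mapsto-x$. We obtain a
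two-dimensional space of solutions of \eqref{eq} which is invariant under the
shift. The eigenvalues of the shift on this space are $1/(s(\gu^-)t_\pm)$,
where $t_\pm$ are the roots of $t^2-F(\gu^-)t+1=0$. By \eqref{rough},
$t_\pm=e^{\pm ik}+O(\sqrt\delta)$. Since $k$ is real, these two multipliers
have modulus $e^{-z/2+O(\sqrt\delta)}<1$.
\end{proof}

\subsection{Asymptotics of the norming constants}

\begin{proof}[Proof of Theorem~\ref{T2}]
At $z=z_n$, Lemmas~\ref{Lcount} and~\ref{Lmult} give $\wt y_n'(1)=s\vp'(1)$
and $\tau_3^{1/2}(\wt\mu_n)=s$. Hence $h_{sn}=8(\pi n)^2\ell_n$. The imaginary
part of \eqref{main} now reads
\[
-\frac{h_{sn}}{\sqrt3}=\gb_n-\frac{\ga_n}{\sqrt3}
+O\Big(\frac{\|\gu\|_1^2}n\Big),
\]
which is \eqref{ash}.
\end{proof}

For negative indices the norming constants are defined in \cite{BK24} by
$h_{s,-n}(\gu)=-h_{sn}(\gu_*^-)$, $n\in\N$, where $\gu_*^-=(\gu_*)^-$.

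\begin{corollary}\label{Cneg}
The estimate \eqref{ash} holds for every $n\in\Z_0$ such that
$\|\gu\|_1\le\ve|n|$.
\end{corollary}

\begin{proof}
By \eqref{symab}, $(\ga_n,\gb_n)(\gu_*^-)=-(\ga_{-n},\gb_{-n})(\gu)$. It
remains to apply Theorem~\ref{T2} to $\gu_*^-$.
\end{proof}

\begin{thebibliography}{BK24xx}
\footnotesize

\bibitem[BK21]{BK21} A. Badanin, E. Korotyaev.
Third-order operators with three-point conditions associated with
Boussinesq's equation. Applicable Analysis 100 (2021), 527--560.

\bibitem[BK21x]{BK21x} A. Badanin, E. Korotyaev.
Hill's operators with the potentials analytically dependent on energy.
J. Differential Equations 271 (2021), 638--664.

\bibitem[BK24]{BK24} A. Badanin, E. Korotyaev.
Asymptotics of the divisor for the good Boussinesq equation.
arXiv:2409.10988.

\bibitem[BK24x]{BK24x} A. Badanin, E. Korotyaev.
Mc'Kean's transformation for 3-rd order operators. arXiv:2406.09668.

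\bibitem[BK24xx]{BK24xx} A. Badanin, E. Korotyaev.
Inverse problem for 3-rd order operators under the 3-point Dirichlet
conditions. arXiv:2408.01886.

\bibitem[Bo26]{B26} N. P. Bondarenko.
Third-order inverse spectral problem with the three-point boundary conditions.
arXiv:2606.18757.

\bibitem[McK81]{McK81} H. McKean.
Boussinesq's equation on the circle.
Comm. Pure Appl. Math. 34 (1981), 599--691.

\bibitem[N67]{N67} M. A. Naimark.
Linear differential operators. Part I. Ungar, New York, 1967.

\bibitem[Pr26]{P26} H. Pr\"ufer.
Neue Herleitung der Sturm-Liouvilleschen Reihenentwicklung stetiger
Funktionen. Math. Ann. 95 (1926), 499--518.

\end{thebibliography}

\end{document}
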